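\documentclass[a4paper,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title{A short proof of the formula for the second Robin eigenvalue of the infinity Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the geometric formula of Amato, Masiello, Nitsch and Trombetti for the limit, as $p\to\infty$, of the second Robin eigenvalue of the $p$-Laplacian. The proof uses neither eigenfunctions nor viscosity solutions, and it covers every bounded Lipschitz set. On nonconvex sets the formula has to be read with the geodesic distance: with the Euclidean one it fails on a spherical shell. We also give short proofs of the variational and viscosity characterizations of the limit.
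\end{abstract}

\section{Introduction}

Fix $\beta>0$ and a bounded open Lipschitz set $\Omega\subset\R^n$, $n\ge2$. This note concerns the behaviour for large $p$ of the second eigenvalue $\lambda_{2,p}(\Omega)$ of the Robin problem
\begin{equation}\label{eq:p}
\begin{cases}
-\Delta_p u=\lambda|u|^{p-2}u&\text{in }\Omega,\\
|\nabla u|^{p-2}\partial_\nu u+\beta^p|u|^{p-2}u=0&\text{on }\partial\Omega.
\end{cases}
\end{equation}

Write $\delta(x)=\operatorname{dist}(x,\partial\Omega)$. For the first eigenvalue, Amato, Masiello, Nitsch and Trombetti \cite{AMNT1} showed that $\lambda_{1,p}(\Omega)^{1/p}$ tends to the reciprocal of $1/\beta+\max_{\Ob}\delta$. In \cite{AMNT2} they describe the limit of $\lambda_{2,p}(\Omega)^{1/p}$ as $1/s(\Omega)$. Here $s(\Omega)$ is the largest $t$ for which there are $x_1,x_2\in\Ob$ with $|x_1-x_2|\ge 2t$ such that both cones $(1-|x-x_i|/t)^+$ are at most $1/(\beta t)$ on $\partial\Omega$. The last condition says exactly that $t\le 1/\beta+\delta(x_i)$, so
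\[
s(\Omega)=\sup_{x_1,x_2\in\Omega}\min\left\{\frac{|x_1-x_2|}{2},\ \frac1\beta+\delta(x_1),\ \frac1\beta+\delta(x_2)\right\}.
\]

For nonconvex sets this quantity needs a correction. Let $d_\Omega(x,y)$ be the geodesic distance, that is, the infimum of the lengths of the polygonal paths from $x$ to $y$ in $\Omega$ ($+\infty$ if there are none). Put
\begin{equation}\label{eq:sigma}
\sigma(\Omega)=\sup_{x_1,x_2\in\Omega}\min\left\{\frac{d_\Omega(x_1,x_2)}{2},\ \frac1\beta+\delta(x_1),\ \frac1\beta+\delta(x_2)\right\}\in(0,\infty).
\end{equation}
The main result reads as follows.

\begin{theorem}\label{thm:geo}
For every bounded open Lipschitz set $\Omega$ and every $\beta>0$,
\[
\lim_{p\to\infty}\lambda_{2,p}(\Omega)^{1/p}=\frac1{\sigma(\Omega)}=:\lambda_{2,\infty}(\Omega).
\]
\end{theorem}

When $s(\Omega)=\sigma(\Omega)$, and in particular on convex sets, this is \cite[Theorem 1.1]{AMNT2}. On all other sets that statement, taken literally, is false, and Example \ref{ex:shell} gives a smooth connected set of this kind for each $\beta$. The geodesic reading is the one consistent with the rest of \cite{AMNT2}, where the limit for small $\beta$ is expressed through the intrinsic diameter. (All references to \cite{AMNT2} are to its arXiv version.)

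The other two main theorems of \cite{AMNT2} also have short proofs. Set
\[
E_\infty(u)=\max\left\{\norm{\nabla u}_{L^\infty(\Omega)},\,\beta\norm{u}_{L^\infty(\partial\Omega)}\right\},\qquad
\mathcal S=\{u\in W^{1,\infty}(\Omega):\norm{u}_{L^\infty(\Omega)}=1\}.
\]
Let $u_{1,\infty}$ be a uniform limit, along a sequence $p\to\infty$, of nonnegative first eigenfunctions of \eqref{eq:p} with maximum $1$.

\begin{theorem}\label{thm:var}
If $\Gamma$ is the family of continuous paths from $u_{1,\infty}$ to $-u_{1,\infty}$ in $\mathcal S$, then
\[
\lambda_{2,\infty}(\Omega)=\inf_{\gamma\in\Gamma}\sup_{u\in\gamma}E_\infty(u).
\]
Continuity may refer either to the uniform norm or to the norm of $W^{1,\infty}(\Omega)$.
\end{theorem}

The last theorem concerns the limit problem \eqref{eq:inf}, recalled in Section \ref{sec:prel}. It is stated in \cite{AMNT2} for convex sets of class $C^2$; the proof given here needs no smoothness.

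\begin{theorem}\label{thm:visc}
Let $\Omega$ be bounded, open and convex, and let $\lambda>0$. If \eqref{eq:inf} has a viscosity solution with two or more nodal domains, then $\lambda\ge\lambda_{2,\infty}(\Omega)$.
\end{theorem}

Results of this type begin with the work of Juutinen, Lindqvist and Manfredi on the Dirichlet problem \cite{JLM,JL}, where the second eigenvalue is governed by the two largest disjoint equal balls in $\Omega$. For the Neumann problem the limit is $2/D(\Omega)$, with $D(\Omega)$ the geodesic diameter \cite{EKNT,RS2}. Mixed Dirichlet--Robin conditions are treated in \cite{RS}, and graphs in \cite{DBPT}.

The difficulty in Theorem \ref{thm:geo} is the lower bound. In \cite{AMNT2} it is derived from a limit of second eigenfunctions, which must be shown to change sign. This takes a Faber--Krahn inequality, an eigenvalue estimate on balls, the limit equation and a Harnack inequality. The formula of \cite{RS} is then applied to the positivity and negativity sets, while the range $\beta\le 2/D(\Omega)$ is handled separately through the Neumann problem.

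None of these steps is needed here. Call $u\in C(\Ob)$ \emph{balanced} if
\[
\max_{\Ob}u=1\qquad\text{and}\qquad\min_{\Ob}u=-1.
\]
The functional $\max u+\min u$ is odd, so for $p>n$ every competitor in the min-max formula for $\lambda_{2,p}$ contains a multiple of a balanced function. A uniform limit of balanced functions is balanced, and its extremal points provide the two points in \eqref{eq:sigma}.

The separate ingredients are known. The test with two cones comes from \cite{JL,AMNT2}. Balanced functions occur at $p=\infty$ in \cite[Section 5]{AMNT2} and, together with the geodesic estimate, in \cite[Lemma 1]{EKNT}. The estimate towards the nearest boundary point is used in \cite{AMNT1}, and the perturbed cones of Section \ref{sec:visc} are taken from \cite{EKNT}. Passing to the limit in min-max values, rather than in eigenfunctions, is the approach of Champion and De Pascale \cite{CDP} to the Dirichlet problem, and applying the genus to an odd functional that compares $u^+$ with $u^-$ is a familiar device. The simplification lies in balancing in the supremum norm \emph{before} letting $p\to\infty$. No result of these papers is used in the proofs.

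Section \ref{sec:prel} collects the definitions and a standard compactness lemma. Theorems \ref{thm:geo}, \ref{thm:var} and \ref{thm:visc} are proved in Sections \ref{sec:geo}, \ref{sec:var} and \ref{sec:visc}, and Section \ref{sec:ex} contains the examples. For Theorem \ref{thm:geo} it is enough to read Sections \ref{sec:p} and \ref{sec:geo}.

\section{Notations and Preliminaries}\label{sec:prel}

We write $\norm{\cdot}_p$ for the norm of $L^p(\Omega)$ and $u^\pm=\max\{\pm u,0\}$, and we usually drop $\Omega$ from $\sigma(\Omega)$ and $\lambda_{k,p}(\Omega)$. Since $\Omega$ is bounded and Lipschitz, $W^{1,p}(\Omega)$ embeds compactly in $C(\Ob)$ for $p>n$. We always use the continuous representative.

\subsection{The viscosity \texorpdfstring{$\infty$}{infinity}-eigenvalue problem}

This subsection is needed only in Section \ref{sec:visc}. For a $C^2$ function $\phi$, let $\Delta_\infty\phi=\langle D^2\phi\,\nabla\phi,\nabla\phi\rangle$, and define $F_\lambda[\phi]$ and $G_\beta[\phi]$ according to the sign of $\phi$ at the point considered:
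\[
\begin{array}{c|c|c}
&F_\lambda[\phi]&G_\beta[\phi]\\ \hline
\phi>0&\min\{|\nabla\phi|-\lambda\phi,\,-\Delta_\infty\phi\}&\max\{\beta\phi-|\nabla\phi|,\,\partial_\nu\phi\}\\
\phi=0&-\Delta_\infty\phi&\partial_\nu\phi\\
\phi<0&\max\{\lambda|\phi|-|\nabla\phi|,\,-\Delta_\infty\phi\}&\min\{|\nabla\phi|-\beta|\phi|,\,\partial_\nu\phi\}
\end{array}
\]
The limit problem of \cite{AMNT2} is
\begin{equation}\label{eq:inf}
F_\lambda[u]=0\ \text{ in }\Omega,\qquad G_\beta[u]=0\ \text{ on }\partial\Omega.
\end{equation}

\begin{definition}\label{def:visc}
A function $u\in C(\Ob)$ is a \emph{viscosity subsolution} of \eqref{eq:inf} if the following holds. Whenever $\phi$ is $C^2$ near $x_0\in\Ob$, $\phi(x_0)=u(x_0)$, and $u-\phi$ has a local maximum at $x_0$ relative to $\Ob$, we have
\[
F_\lambda[\phi](x_0)\le0,\qquad\text{or}\qquad x_0\in\partial\Omega\ \text{ and }\ G_\beta[\phi](x_0)\le0.
\]
It is a \emph{viscosity solution} if both $u$ and $-u$ are subsolutions. Its \emph{nodal domains} are the connected components of $\{x\in\Omega:u(x)\ne0\}$.
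\end{definition}

This is equivalent to the definition in \cite{AMNT2}; see \cite{CIL} for background. Indeed, $F_\lambda$ and $G_\beta$ are odd, and a local maximum becomes strict and global if we add $|x-x_0|^4$ to $\phi$ and modify $\phi$ away from $x_0$. At a corner of a convex set we only require the boundary inequality for one outer normal $\nu$. Nonzero multiples of solutions are solutions.

\subsection{The \texorpdfstring{$p$}{p}-Laplace eigenvalues}\label{sec:p}

The energy associated with \eqref{eq:p} is
\[
E_p(u)=\left(\int_\Omega|\nabla u|^p\,dx+\beta^p\int_{\partial\Omega}|u|^p\,d\mathcal H^{n-1}\right)^{1/p}.
\]
As in \cite{AMNT2,Le}, the first two eigenvalues are given by
\begin{equation}\label{eq:minmax}
\lambda_{1,p}^{1/p}=\inf_{\norm{u}_p=1}E_p(u),\qquad
\lambda_{2,p}^{1/p}=\inf_{A\in\Sigma_2}\max_{u\in A}E_p(u).
\end{equation}
Here $\Sigma_2$ consists of the compact symmetric subsets $A$ of $\{u\in W^{1,p}(\Omega):\norm{u}_p=1\}$ of genus at least $2$. By definition, this means that \emph{every odd continuous function $A\to\R$ has a zero}.

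\begin{lemma}\label{lem:comp}
Let $p\to\infty$ along a sequence, and let $u_p\in W^{1,p}(\Omega)$ satisfy $\norm{u_p}_\infty\le1$ and $\limsup E_p(u_p)\le L<\infty$. Then a subsequence converges uniformly on $\Ob$ to some $u\in W^{1,\infty}(\Omega)$ with $E_\infty(u)\le L$.
\end{lemma}

\begin{proof}
The number $E_p(v)$ is the $L^p$ norm of the function equal to $|\nabla v|$ in $\Omega$ and to $\beta|v|$ on $\partial\Omega$, for a measure of total mass $m=|\Omega|+\mathcal H^{n-1}(\partial\Omega)$. By H\"older's inequality, $\limsup_pE_q(u_p)\le m^{1/q}L$ for each fixed $q>n$. Taking $q=n+1$, we obtain a subsequence converging uniformly to some $u$. This subsequence is eventually bounded in every $W^{1,q}(\Omega)$, so it converges weakly to $u$ there. Hence $E_q(u)\le m^{1/q}L$, and we let $q\to\infty$.
\end{proof}

\section{The geometric characterization}\label{sec:geo}

The geometry of $\Omega$ enters through one lemma.

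\begin{lemma}\label{lem:geo}
\begin{enumerate}
\item[(i)] For $0<t<\sigma$ there are nonnegative $c_1,c_2\in\mathcal S$ with $c_1c_2=0$ and $E_\infty(c_i)\le1/t$.
\item[(ii)] Every balanced $u\in W^{1,\infty}(\Omega)$ satisfies $E_\infty(u)\ge1/\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Choose $x_1,x_2\in\Omega$ with $d_\Omega(x_1,x_2)>2t$ and $1/\beta+\delta(x_i)>t$, and set
\[
c_i(x)=\left(1-\frac{d_\Omega(x,x_i)}{t}\right)^+.
\]
By the triangle inequality, $c_1c_2=0$ and $c_i$ is $1/t$-Lipschitz on every ball contained in $\Omega$. Since $d_\Omega(x,x_i)\ge|x-x_i|$, on $\partial\Omega$ we have $c_i\le(1-\delta(x_i)/t)^+\le1/(\beta t)$.

(ii) Let $L=E_\infty(u)$ and $0<\theta<1$. Choose $x_1,x_2\in\Omega$ with $u(x_1)>\theta$ and $u(x_2)<-\theta$. Integrate $\nabla u$ along the segment from $x_i$ to a nearest boundary point, where $|u|\le L/\beta$, and along the polygonal paths from $x_1$ to $x_2$. This gives
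\[
\theta\le L\left(\frac1\beta+\delta(x_i)\right)\quad(i=1,2),\qquad 2\theta\le L\,d_\Omega(x_1,x_2).
\]
Thus $\theta\le L\sigma$ by \eqref{eq:sigma}, and we let $\theta\to1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:geo}]
\emph{Upper bound.} Take $t,c_1,c_2$ as in Lemma \ref{lem:geo}(i). The $L^p$ unit circle of $\operatorname{span}\{c_1,c_2\}$ is compact, symmetric and connected, so it belongs to $\Sigma_2$. Since $c_1c_2=0$,
\[
E_p(a_1c_1+a_2c_2)^p=\sum_{i}|a_i|^pE_p(c_i)^p,\qquad
\norm{a_1c_1+a_2c_2}_p^p=\sum_i|a_i|^p\norm{c_i}_p^p.
\]
Therefore
\[
\lambda_{2,p}^{1/p}\le\max_{i}\frac{E_p(c_i)}{\norm{c_i}_p}\ \xrightarrow[p\to\infty]{}\ \max_iE_\infty(c_i)\le\frac1t.
\]
Letting $t\to\sigma$, we get $\limsup_p\lambda_{2,p}^{1/p}\le1/\sigma$.

\emph{Lower bound.} For $p>n$ choose $A\in\Sigma_2$ on which $E_p\le\lambda_{2,p}^{1/p}+1/p$. The functional
\begin{equation}\label{eq:h}
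h(v)=\max_{\Ob}v+\min_{\Ob}v
\end{equation}
is odd and continuous on $W^{1,p}(\Omega)$, so it vanishes at some $v_p\in A$. Then $u_p=v_p/\norm{v_p}_\infty$ is balanced. Since $1=\norm{v_p}_p\le|\Omega|^{1/p}\norm{v_p}_\infty$, we have
\[
E_p(u_p)\le|\Omega|^{1/p}\left(\lambda_{2,p}^{1/p}+\frac1p\right).
\]
Apply Lemma \ref{lem:comp} along a sequence realizing $L=\liminf_p\lambda_{2,p}^{1/p}$. The uniform limit $u$ is balanced, so Lemma \ref{lem:geo}(ii) gives $L\ge E_\infty(u)\ge1/\sigma$.
\end{proof}

\begin{remark}
The lower bound does not depend on the min-max description of the eigenvalue. If $p>n$ and $v$ is any sign-changing weak solution of \eqref{eq:p}, testing with $v^\pm$ gives
\begin{equation}\label{eq:parts}
E_p(v^\pm)^p=\lambda\norm{v^\pm}_p^p.
\end{equation}
So $u_p=v^+/\norm{v^+}_\infty-v^-/\norm{v^-}_\infty$ is balanced and $E_p(u_p)\le(|\Omega|\lambda)^{1/p}$, which is all that was used above.
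\end{remark}

\section{Variational characterization of \texorpdfstring{$\lambda_{2,\infty}$}{the limit}}\label{sec:var}

The function $c_1-c_2$ is balanced and has $E_\infty(c_1-c_2)\le1/t$. Hence Lemma \ref{lem:geo} already shows that
\[
\lambda_{2,\infty}=\inf\{E_\infty(u):u\in W^{1,\infty}(\Omega)\text{ is balanced}\},
\]
which is the corollary in \cite[Section 5]{AMNT2}. To pass to paths, we use a polygonal version of the path constructed there.

\begin{proof}[Proof of Theorem \ref{thm:var}]
The functional \eqref{eq:h} is continuous in both norms and takes opposite values at the ends of any $\gamma\in\Gamma$. So $\gamma$ contains a balanced function, and $\sup_\gamma E_\infty\ge1/\sigma$ by Lemma \ref{lem:geo}(ii).

For the converse, write $u_1=u_{1,\infty}$. A first eigenfunction with supremum norm $1$ has $E_p\le(|\Omega|\lambda_{1,p})^{1/p}\le(|\Omega|\lambda_{2,p})^{1/p}$. Hence $E_\infty(u_1)\le1/\sigma$, by Lemma \ref{lem:comp} and Theorem \ref{thm:geo}. With $t,c_1,c_2$ as in Lemma \ref{lem:geo}(i), consider the polygonal path in $W^{1,\infty}(\Omega)$ with vertices
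\[
u_1,\qquad\max\{u_1,c_1\},\qquad c_1-c_2,\qquad-\max\{u_1,c_2\},\qquad-u_1.
\]
The bounds $\norm{u}_\infty\le1$ and $E_\infty(u)\le1/t$ hold at the vertices, and by convexity on the whole path. Any two consecutive vertices take the same value, $1$ or $-1$, at some point of $\Ob$. So the path stays in $\mathcal S$ and belongs to $\Gamma$. It remains to let $t\to\sigma$.
\end{proof}

\section{The \texorpdfstring{$\infty$}{infinity}-eigenvalue problem}\label{sec:visc}

For viscosity solutions, the two estimates in the proof of Lemma \ref{lem:geo}(ii) follow from a single barrier, with its vertex inside or outside $\Omega$.

\begin{lemma}\label{lem:cone}
Let $\Omega$ be convex and let $u$ be a viscosity solution of \eqref{eq:inf} with $\lambda>0$. Let $N$ be a nodal domain of $u$ and $M=\sup_N|u|$. Suppose that either
\[
\text{\rm(a)}\ \ z\in\Omega,\ u(z)=0,\ b=0,\qquad\text{or}\qquad\text{\rm(b)}\ \ z\notin\Ob,\ b=1/\beta.
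\]
Then $|u(x)|\le\lambda M\,(b+|x-z|)$ for all $x\in N$.
\end{lemma}

\begin{proof}
We may assume that $u>0$ in $N$ and $M=1$. Fix $a>\lambda$, choose $\varepsilon>0$ so that $a-2\varepsilon|x-z|>\lambda$ on $\Ob$, and set
\[
\phi(x)=a(b+|x-z|)-\varepsilon|x-z|^2.
\]
Then $\phi\ge ab$ on $\Ob$. On $\Ob\setminus\{z\}$, the gradient of $\phi$ is a positive multiple of $x-z$, and
\begin{equation}\label{eq:barrier}
\lambda<|\nabla\phi|<a,\qquad-\Delta_\infty\phi=2\varepsilon|\nabla\phi|^2>0.
\end{equation}
It suffices to prove that $u\le\phi$ in $N$, since we can then let $a\to\lambda$.

Suppose that $u-\phi$ has a positive maximum $k$ over $\overline N$, attained at $x_0$. Then $u(x_0)>ab\ge0$, and so $x_0\ne z$. If $B$ is a small ball centered at $x_0$, the set $B\cap\Omega$ is convex, meets $N$, and contains no zero of $u$. It is therefore contained in $N$, and $\phi+k$ is a test function at $x_0$ in Definition \ref{def:visc}.

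By \eqref{eq:barrier} and $u(x_0)\le1$, we have $F_\lambda[\phi+k](x_0)>0$. Hence $x_0\in\partial\Omega$ and $G_\beta[\phi+k](x_0)\le0$, that is,
\[
(x_0-z)\cdot\nu\le0\qquad\text{and}\qquad\beta u(x_0)\le|\nabla\phi(x_0)|.
\]
In case (a) the first inequality is false, because $z$ is an interior point of a convex set. In case (b) the second is false, because $\beta u(x_0)>a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:visc}]
Let $N_1\neq N_2$ be nodal domains, of equal or opposite signs. For $0<\theta<1$ choose $x_i\in N_i$ with $|u(x_i)|>\theta\sup_{N_i}|u|$. The segment $[x_1,x_2]\subset\Omega$ contains a zero $z$ of $u$, so case (a) of Lemma \ref{lem:cone} gives
\[
2\theta\le\lambda|x_1-z|+\lambda|x_2-z|=\lambda|x_1-x_2|.
\]
Case (b), with the vertex tending to a boundary point nearest to $x_i$, gives $\theta\le\lambda(1/\beta+\delta(x_i))$. Thus $\theta\le\lambda\sigma$, and we let $\theta\to1$.
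\end{proof}

For completeness we show that the bound of Theorem \ref{thm:visc} is attained on smooth sets. The passage to the limit is the standard one (compare \cite{JLM,EKNT,AMNT2}). The change of sign is obtained for every $\beta$, including the value $\beta=2/D(\Omega)$ left open in \cite{AMNT2}. We quote two classical facts, which were not needed above. On a connected $C^2$ set, $\lambda_{2,p}$ is an eigenvalue of \eqref{eq:p} and its eigenfunctions change sign \cite{Le}. On a connected open set, a continuous nonnegative viscosity supersolution of $-\Delta_\infty u=0$ is positive or identically zero \cite{Bh}.

\begin{prop}
Let $\Omega$ be connected and of class $C^2$, and let $v_p$ be eigenfunctions for $\lambda_{2,p}$ with $\norm{v_p}_\infty=1$. Along a subsequence, $v_p$ converges uniformly to a sign-changing viscosity solution $u$ of \eqref{eq:inf} with $\lambda=\lambda_{2,\infty}$.
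\end{prop}

\begin{proof}
Lemma \ref{lem:comp} provides a uniform limit $u$ with $\norm{u}_\infty=1$. We show that $u$ is a subsolution; the same argument applied to $-v_p$ then covers $-u$. Suppose that Definition \ref{def:visc} fails for $\phi$ at $x_0$, where we may take the maximum to be strict. The inequality $F_\lambda[\phi]>0$ means that, at $x_0$,
\[
\bigl(-\Delta_\infty\phi>0\ \text{ and }\ |\nabla\phi|>\lambda u\bigr)\qquad\text{or}\qquad|\nabla\phi|<-\lambda u.
\]
If $x_0\in\partial\Omega$ we also have $G_\beta[\phi]>0$, which means that
\[
\bigl(\partial_\nu\phi>0\ \text{ and }\ |\nabla\phi|>-\beta u\bigr)\qquad\text{or}\qquad|\nabla\phi|<\beta u.
\]
It follows that, for a small ball $B$ centered at $x_0$ and all large $p$,
\begin{equation}\label{eq:strict}
\begin{aligned}
-\Delta_p\phi&>\lambda_{2,p}|v_p|^{p-2}v_p&&\text{in }B\cap\Omega,\\
|\nabla\phi|^{p-2}\partial_\nu\phi&>-\beta^p|v_p|^{p-2}v_p&&\text{on }B\cap\partial\Omega.
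\end{aligned}
\end{equation}
To see this, recall that $\Delta_p\phi=|\nabla\phi|^{p-4}\bigl((p-2)\Delta_\infty\phi+|\nabla\phi|^2\Delta\phi\bigr)$. The signed $p$-th roots of the right-hand sides tend uniformly to $\lambda u$ and $-\beta u$. Under the first alternative, the left-hand side is positive and its $p$-th root tends to $|\nabla\phi|$ uniformly near $x_0$. Under the second, it suffices that the left-hand side has modulus at most $Cp|\nabla\phi|^{p-2}$.

Shrinking $B$ if necessary, choose $\eta>0$ with $u-\phi<-2\eta$ on $\partial B\cap\Ob$. For large $p$, the function $\psi=(v_p-\phi+\eta)^+\chi_B$ lies in $W^{1,p}(\Omega)$ and is positive at $x_0$. Multiply \eqref{eq:strict} by $\psi$, integrate by parts, and compare with the weak form of \eqref{eq:p}. We get
\[
\int_{\{\psi>0\}}\bigl(|\nabla v_p|^{p-2}\nabla v_p-|\nabla\phi|^{p-2}\nabla\phi\bigr)\cdot(\nabla v_p-\nabla\phi)\,dx<0,
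\]
which is impossible because the integrand is nonnegative. So $u$ is a solution.

Finally, suppose that $u\ge0$; the case $u\le0$ is symmetric. Then $-\Delta_\infty u\ge0$ in the viscosity sense, so $u>0$ in $\Omega$. Hence $w_p=v_p^-/\norm{v_p^-}_\infty$ vanishes at each fixed point of $\Omega$ for large $p$. But by \eqref{eq:parts} and Lemma \ref{lem:comp}, a subsequence of $w_p$ converges uniformly to a function of supremum norm $1$. This is a contradiction.
\end{proof}

\section{Some examples}\label{sec:ex}

We close with a convex set, on which $s=\sigma$, and a nonconvex one, on which $s<\sigma$.

\begin{example}
Let $\Omega=\{|x|<R\}$. If $r=\max\{|x_1|,|x_2|\}$, the minimum in \eqref{eq:sigma} is at most $\min\{r,\,1/\beta+R-r\}$, with equality when $x_2=-x_1$. Optimizing over $r<R$ gives
\[
\lambda_{2,\infty}(\Omega)=\max\left\{\frac1R,\ \frac{2\beta}{1+\beta R}\right\}.
\]
\end{example}

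\begin{example}\label{ex:shell}
Given $\beta>0$, let $0<R\le1/(\pi\beta)$ and $\Omega=\{2R<|x|<3R\}$. The Euclidean diameter is $6R$, so $s(\Omega)\le3R$. The radial projection onto the inner sphere does not increase lengths, so $d_\Omega(x,-x)\ge2\pi R$ for every $x\in\Omega$. Hence $\sigma(\Omega)\ge\min\{\pi R,1/\beta\}=\pi R$, and
\[
\lim_{p\to\infty}\lambda_{2,p}(\Omega)^{1/p}\le\frac1{\pi R}<\frac1{3R}\le\frac1{s(\Omega)}.
\]
Thus the geodesic distance in Theorem \ref{thm:geo} cannot be replaced by the Euclidean one.
\end{example}

\end{document}
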